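# Spontaneous pattern formation in an anti-ferromagnetic quantum gas at every magnetic field

Claude

*Autonomous unpublished manuscript*

**The onset of a pattern is usually explained by linearizing about a stationary or periodic state. A transversely magnetized spinor condensate is in general neither, and its spin can even evolve chaotically. The patterns seen in spin-2 rubidium have therefore been linked to unstable modes only through approximations suited to weak or strong magnetic fields. Here we prove that the state actually prepared is exponentially unstable at every non-zero field, for any integer spin with a negative quadratic Zeeman shift. In a nearly incompressible gas, the unstable wavelengths always reach down to $2\pi$ times the spin healing length. The proof rests on a sharp instability criterion that holds for periodic, quasi-periodic and chaotic motion alike. We also bound the spin-1 growth rate from both sides at all fields, and find a fast short-wavelength spin-2 instability that the usual high-field approximation discards.**

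Kronjäger et al. [1] observed wave-like spin patterns growing from a transversely magnetized $F=2$ condensate of $^{87}$Rb. They identified the modes by substituting a nearby stationary state at low field and by discarding all oscillating terms at high field. Neither procedure applies in between, where the observed patterns are irregular and the uniform spin-2 dynamics can be chaotic [2].

Later theory has left this gap open. Anti-ferromagnetic spin-1 condensates are stable at zero field [3], whereas a field destabilizes certain stationary states [4]. The spin-2 period and growth rate have been estimated from energy conservation and the uncertainty principle [5]. Mäkelä and co-workers treated non-stationary states analytically when the spin is parallel to the field [6,7]. They studied the transverse spin-1 state by numerical Floquet analysis, which requires periodic motion [6]. Recent work addresses resonances and chaos in trapped gases [8,9]. To our knowledge, instability of the transverse state at all fields has not been proved.

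We consider a uniform condensate of integer spin $F\ge1$, density $n$ and atomic mass $M$, and set $\hbar=1$. In the frame of the Larmor precession the local energy per atom is

$$\tfrac12G+\tfrac12g\langle\vec F\rangle^2+q\langle F_z^2\rangle,\qquad G=g_0n,\quad g=g_1n>0 .$$

As in the main text of ref. [1], the small singlet term is omitted, and so are its analogues for $F>2$. For $^{87}$Rb in $F=2$ one has $q<0$ and $G\approx100g$.

The initial spinor $\zeta_0$ is real and fully stretched along $x$. Its symmetry under $m_F\to-m_F$ is conserved, so $\langle F_y\rangle=\langle F_z\rangle=0$ at all times. Up to a global phase,

$$\zeta(t)=U(t)\zeta_0,\qquad i\dot U=HU,\qquad H=qF_z^2+gfF_x,\qquad f=\langle F_x\rangle. \tag{1}$$

We write $\sigma^2=\langle F_x^2\rangle-f^2$ and $\Delta=F^2-\langle F_x^2\rangle\ge0$. An overbar denotes a long-time average and an asterisk complex conjugation.

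Perturbations with the same symmetry decouple from the anti-symmetric ones. Following ref. [6], we write the wavefunction as $\sqrt n\,U[\zeta_0+v(t)\cos\vec k\cdot\vec r\,]$. With $\epsilon=k^2/2M$, the linearized Gross-Pitaevskii equation for symmetric $v$ is

$$i\dot v=(\epsilon+A)v+Bv^*, \tag{2}$$

$$A=G\zeta_0\zeta_0^\dagger+\eta\eta^\dagger,\qquad B=G\zeta_0\zeta_0^T+\eta\eta^T,$$

$$\eta=\sqrt g\,f\zeta_0+\chi,\qquad \chi=\sqrt g\,U^\dagger(F_x-f)\zeta\ \perp\ \zeta_0 .$$

In the incompressible limit $G\to\infty$, equation (2) holds for $v\perp\zeta_0$ with $A=\chi\chi^\dagger$ and $B=\chi\chi^T$. The growth rate $\Gamma(\epsilon)$ is the largest value of $\limsup_{t\to\infty}t^{-1}\ln|v(t)|$. We call the gas *unstable above $E$* if $\Gamma>0$ on a set of energies $\epsilon>E$ of positive measure.

Our main result is the following. *Let $q\neq0$, and let either $q\le g$ or $F=1$. Then:*

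*(i) For every $G>F^2g$, the gas is unstable above $0$.*

*(ii) For every $E<\epsilon_*$, where*

$$\epsilon_*=g+(g-q)\,\frac{\overline{\sigma^2\Delta}}{\overline{\sigma^4}}\ \ge\ g, \tag{3}$$

*the gas is unstable above $E$, both in the incompressible limit and for all sufficiently large finite $G$.*

For $^{87}$Rb in $F=2$ the condition on $q$ covers every non-zero field. At $q=0$, by contrast, $\chi$ vanishes and so does $\Gamma$. The energy $\epsilon=g$ corresponds to the wavelength $2\pi\xi_s$, where $\xi_s=(2Mg)^{-1/2}$ is the spin healing length. Unstable modes thus persist on this scale however weak the field is.

The first ingredient of the proof is a general property of equation (2). Let $A=A^\dagger$, $B=B^T$ and the operator norm $b=\|B\|$ be smooth functions of the state of a smooth flow on a compact manifold. Suppose that wherever $b>0$ there is a smooth unit vector $e$ with $Ae=Be^*=be$, and put $\Omega=ie^\dagger\dot e$. We show in the Methods that

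$$\Gamma(\epsilon)=0\ \text{ for almost all }\epsilon>E\quad\Longrightarrow\quad\overline{b^2(\Omega-E)}\le0 . \tag{4}$$

For a single mode with constant $b$ and $\Omega$, the Bogoliubov frequency obeys $\omega^2=(\epsilon-\Omega)(\epsilon-\Omega+2b)$. Then $\Omega$ is the upper edge of the unstable band, which shows that (4) is sharp. The criterion says that no time dependence, however fast or irregular, can push all instabilities below the weighted mean of this instantaneous edge.

The second ingredient is energy conservation. In the incompressible gas $b=g\sigma^2$ and $e=\chi/|\chi|$, and along the motion (1)

$$\Omega=g+(g-q)\,\Delta/\sigma^2 . \tag{5}$$

Equations (4) and (5) give (3) without any need to solve the spin dynamics.

For $F=1$, as in sodium, $\Delta$ vanishes and $\Omega=g$ exactly. This allows us to bound the largest growth rate of the symmetric modes of the incompressible gas at every field:

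$$\left(\sqrt{1+4r^2}-2r\right)g\,\overline{\sigma^2}\ \le\ \Gamma_{\max}\ \le\ g\,\overline{\sigma^2},\qquad r=\min\left(\frac{|q|}{g},\frac{g}{|q|}\right). \tag{6}$$

Here $\sigma^2=1-\mathrm{dn}^2(gt,q/g)$. The two bounds never differ by more than a factor $2+\sqrt5$, and they merge in both limits, giving $q^2/2g$ at low field and $g/2$ at high field. The high-field value disagrees with the long-wavelength stability reported for sodium in ref. [6], but is consistent with the known immiscibility of $m_F=0$ and $m_F=\pm1$ [10].

For $F=2$ in the Zeeman regime $-q\gg g$, the rates of the incompressible gas follow in closed form to leading order in $g/|q|$. The symmetric band identified in ref. [1] peaks at

$$\Gamma=\epsilon=\tfrac18\left(5+\sqrt{31}\right)g\approx1.32\,g . \tag{7}$$

The reported $\xi_s=3.4\,\mu$m gives $42\,\mathrm{s^{-1}}$ at a wavelength of $18.6\,\mu$m, against the measured $28\,\mathrm{s^{-1}}$ at $22\,\mu$m. The relation $\Gamma=\epsilon$, which is in the spirit of ref. [5], does not involve $g$. It converts the measured wavelength into $30\,\mathrm{s^{-1}}$, close to the measured rate. The two high-field discrepancies therefore amount to a single one, an effective $g$ about 30% below its nominal value.

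The term proportional to $q$ in (3) points to further modes at much higher energy. Indeed, the oscillating terms discarded in ref. [1] become resonant there and give

$$\Gamma\approx0.75\,g\qquad\text{at}\qquad\epsilon=|q|+\tfrac74g . \tag{8}$$

Related Zeeman resonances are known for other initial states [6–8]. This one grows at 57% of the rate (7), and the ratio does not decrease with the field. At $1.1\,$G its wavelength is about $5\,\mu$m. It would need about $350\,$ms to reach the gain at which the main pattern saturates after $200\,$ms. It is therefore a candidate for the small-scale structure seen at late times in ref. [1], although a linear theory cannot establish what happens after saturation.

Several questions remain. For $F\ge2$ at intermediate fields we prove that the growth rate is positive but do not determine its size, and the case $q>g$ is not covered. The value of $G$ required in (ii) is not explicit. Anti-symmetric modes, which dominate the low-field experiment, add to the instabilities found here, and trapping and dipolar forces lie outside the model. The criterion (4) itself makes no reference to spin and can be applied to other mixtures with irregular internal dynamics.

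## Methods

### Time averages

Equation (1) is an autonomous flow of $U$ on a compact unitary group. Choose times $T_j\to\infty$ along which the distribution of $U(t)$ over $[0,T_j]$ converges. The limit is an invariant probability measure, and the overbar is the average with respect to it. Any such choice is allowed, and ergodicity is not assumed. By invariance, a bounded time derivative of a bounded function of $U$ averages to zero.

### Instantaneous band edge

From (1), $i\dot\chi=\sqrt g\,U^\dagger([F_x,H]-i\dot f)\zeta$. Since $[F_x,H]$ is anti-Hermitian,

$$\sigma^2\Omega=g^{-1}\mathrm{Re}\,(i\chi^\dagger\dot\chi)=\tfrac12\langle[F_x,[F_x,H]]\rangle=q\langle F_z^2-F_y^2\rangle .$$

Insert $F_y^2=F(F+1)-F_x^2-F_z^2$ and the conservation law $2q\langle F_z^2\rangle+gf^2=qF+gF^2$. The right-hand side becomes $g(F^2-f^2)-q\Delta=g\sigma^2+(g-q)\Delta$, which is (5). For $F=1$ the symmetric subspace is spanned by the states $F_x=\pm1$, so $\Delta=0$.

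We also need $\overline{\sigma^4}>0$. Otherwise $\sigma$ would vanish along a whole orbit, on which $\zeta$ would be a fixed eigenvector of $F_x$ up to a phase. As $q\ne0$, it would then be an eigenvector of $F_z^2$ as well. But $F_z^2$ couples the state $F_x=m$ to the states $m\pm2$, and at least one of these exists in every case considered.

### Complex energies

Let $N$ be the number of components of $v$. Replace $\epsilon$ by $z=\epsilon+iy$ and $v^*$ by an independent vector $w$:

$$iJ\frac{d}{dt}\begin{pmatrix}v\\w\end{pmatrix}=\begin{pmatrix}z+A&B\\B^*&z+A^*\end{pmatrix}\begin{pmatrix}v\\w\end{pmatrix},\qquad J=\begin{pmatrix}1&0\\0&-1\end{pmatrix}. \tag{9}$$

This is a Dirac equation in which time plays the role of position. It implies

$$\frac{d}{dt}\left(|v|^2-|w|^2\right)=2y\left(|v|^2+|w|^2\right). \tag{10}$$

A relation $w=Rv$ is preserved if

$$-i\dot R=2zR+A^*R+RA+B^*+RBR . \tag{11}$$

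A solution starting from $R=0$ stays symmetric. Its norm $\rho$ is then the maximum of $\mathrm{Re}\,u^TRu$ over unit vectors, attained when $Ru=\rho u^*$. For such $u$, the terms containing $\epsilon$ and $A$ do not contribute to $\mathrm{Re}\,u^T\dot Ru$, which leaves $\dot\rho\le b(1-\rho^2)-2y\rho$ for $\rho\le1$. For $y>0$ the solution therefore stays in the unit ball.

Now send the starting time to $-\infty$. For large $y$, differences of such solutions decay at a rate $2y-O(1)$, so the limit is uniform and continuous in $U$. Vitali's theorem extends the convergence to all $y>0$. The limit $R(z)$ is analytic in $z$ and depends on time only through $U(t)$. In the lower half-plane we define $R(z)$ in the same way, integrating backwards from $+\infty$.

The substitution $\rho=\tau(s)=s/(1+\sqrt{1+s^2})$ turns the differential inequality into

$$\|R(\epsilon\pm iy)\|\le\tau(s_\pm),\qquad \pm\dot s_\pm=2\sqrt{1+s_\pm^2}\,(b-ys_\pm),\qquad y>0. \tag{12}$$

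Here $s_\pm$ start from zero at $t=\mp\infty$. They are independent of $\epsilon$, lie in $[0,\max b/y]$, and are positive wherever $b>0$.

Finally, for $|z|\to\infty$ in sectors away from the real axis,

$$R=-\frac{B^*}{2z}+\frac{A^*B^*+B^*A+i\dot B^*}{4z^2}+O(|z|^{-3}). \tag{13}$$

Indeed, by (11) the remainder is damped at a rate $2|y|-O(1)$ and driven by a source $O(|z|^{-2})$.

### Continuation across stable energies

Assume the hypothesis of (4). We show that, for almost every $U$, the function $R(z)$ is analytic outside $(-\infty,E]$. This step adapts Kotani's argument for random Schrödinger operators [11,12].

For $y>0$ define the harmonic function $h(z)=\overline{\mathrm{Im\,tr}\,BR}$. Solutions with $w=Rv$ have the form $v(t)=a(t)v(0)$, with

$$\frac{d}{dt}\ln\det a=-i\,\mathrm{tr}(z+A+BR).$$

First take the solution of (11) that vanishes at $t=0$, and put $h_T=T^{-1}\ln|\det a(T)|-Ny$. These functions are harmonic, uniformly bounded, and continuous up to the real axis. The sequence $h_{T_j}$ converges to $h$ for large $y$, and hence for all $y>0$.

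On the real axis (10) gives $0\le h_T\le NT^{-1}\ln\|a(T)\|$, which tends to zero for almost all $\epsilon>E$. By Poisson's formula and dominated convergence, $h$ vanishes continuously on $(E,\infty)$. It therefore extends across this interval as a harmonic function odd in $y$, and

$$h/y-\partial_yh\to0\qquad(y\to0) \tag{14}$$

locally uniformly in $\epsilon>E$.

Next let $\Phi=\binom{1}{R(z)}a$ and $\Psi=\binom{1}{R(z^*)}a'$ be matrix solutions of (9) at $z$ and $z^*$. Define

$$K(\Phi,\Psi)=\mathrm{tr}\left[(\Psi^\dagger J\Phi)^{-1}\Psi^\dagger\Phi\right],$$

which does not depend on $a$ or $a'$. By (9), the time derivatives of $\ln\det\Phi^\dagger J\Phi$ and $\ln\det\Psi^\dagger J\Psi$ are $2yK(\Phi,\Phi)$ and $-2yK(\Psi,\Psi)$. Moreover $\Psi^\dagger J\Phi$ is conserved, so $\ln|\det a|$ and $\ln|\det a'|$ have opposite mean rates $\pm(Ny+h)$. Hence

$$\overline{K(\Phi,\Phi)}=\overline{K(\Psi,\Psi)}=N+h/y .$$

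Differentiating (9) with respect to $z$ gives $\frac{d}{dt}(\Psi^\dagger J\partial_z\Phi)=-i\Psi^\dagger\Phi$. The trace of $(\Psi^\dagger J\Phi)^{-1}\Psi^\dagger J\partial_z\Phi$ differs from $\partial_z\ln\det a$ by a bounded function of $U$. Thus $\overline{K(\Phi,\Psi)}=N+\partial_z\overline{\mathrm{tr}\,BR}$, whose real part is $N+\partial_yh$.

At a given instant normalize $\Phi^\dagger J\Phi=\Psi^\dagger J\Psi=1$ and set $C=\Psi^\dagger J\Phi$. The columns of $\Phi-\Psi C$ are $J$-orthogonal to those of $\Psi$, so $J$ is non-positive on their span. This gives $C^\dagger C\ge1$. In the Hilbert-Schmidt norm it follows that

$$K(\Phi,\Phi)+K(\Psi,\Psi)-2\,\mathrm{Re}\,K(\Phi,\Psi)\ \ge\ \|\Phi-\Psi (C^\dagger)^{-1}\|_2^2\ \ge\ \tfrac12\|R(z)-R(z^*)\|_2^2 .$$

For the last step, multiply by the block row $(-R(z^*),1)$, which annihilates $\Psi$ and has norm at most $\sqrt2$, and use $\|a^{-1}\|\le1$. Averaging yields

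$$\overline{\|R(z)-R(z^*)\|_2^2}\le4\,(h/y-\partial_yh).$$

Bounded analytic functions have boundary values almost everywhere. By (14), those of $R$ from above and below agree for almost all $\epsilon>E$ and almost all $U$. Morera's theorem then joins the two half-planes, and $\|R\|\le1$ throughout.

### Proof of the criterion

We now derive the inequality in (4) from this analyticity alone. Fix a state $U$ with $b>0$ at which it holds, and define

$$\phi=-e^TRe,\qquad \xi=z-E+b,\qquad\kappa=\sqrt{\xi^2-b^2},\qquad\phi_0=\frac{b}{\xi+\kappa}.$$

The variable $\kappa$ maps the half-plane $\mathrm{Re}\,\xi>0$, slit along $(0,b]$, onto $\mathrm{Re}\,\kappa>0$. This domain avoids $z\in(-\infty,E]$, so $\phi$ is analytic and bounded on it.

Differentiating $e^TB^*e=b$ gives $ie^T\dot B^*e=i\dot b-2b\Omega$. Equation (13) then yields

$$\frac{\phi}{\phi_0}=1+\frac{\Omega-E-i\dot b/2b}{\kappa}+O(|\kappa|^{-2}) \tag{15}$$

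along the rays $\arg\kappa=\pm\pi/4$.

The boundary $\kappa=ip$ has two parts. The part $|p|<b$ is the slit, where $|\phi|\le1=|\phi_0|$. The points $p=\pm\sqrt{y^2+b^2}$ correspond to $\xi=\pm iy$. There $|\phi_0|=\tau(s_0)$ with $s_0=b/y$, while $|\phi|\le\tau(s_\pm)$ by (12).

The function $\ln|\phi|$ is at most the Poisson integral of its boundary values. The function $\ln|\phi_0|$ is harmonic with logarithmic growth and equals its Poisson integral. Apply this at the two points $\kappa=|\kappa|e^{\pm i\pi/4}$, add the results, multiply by $|\kappa|$ and let $|\kappa|\to\infty$. By (15) the left-hand side tends to $\sqrt2(\Omega-E)$. The rescaled Poisson kernel is even in $p$, uniformly bounded, and tends to $\sqrt2/\pi$. With $L(s)=\ln\tau(s)=-\mathrm{arsinh}(1/s)$ we obtain

$$\pi(\Omega-E)\le\int_0^\infty\frac{L(s_+)+L(s_-)-2L(s_0)}{\sqrt{1+s_0^2}}\,dy . \tag{16}$$

To justify the limit, put $d_\pm=ys_\pm-b\pm\dot b/2y$. By (12), $\pm\dot d_\pm=-2y\sqrt{1+s_\pm^2}\,d_\pm+O(1/y)$, so $d_\pm=O(y^{-2})$ uniformly in $U$. Since $L$ is concave, $b^2$ times the integrand of (16) is at most

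$$b\,|ys_++ys_--2b|\le\frac{\mathrm{const}}{1+y^2}.$$

This bound permits the limit, by Fatou's lemma. It also allows us to multiply (16) by $b^2$ and average under the integral.

It remains to show that this average is non-positive for each $y$. For positive $\alpha$ and $\alpha_0$, concavity gives

$$\mathrm{arsinh}\,\alpha_0-\mathrm{arsinh}\,\alpha\le\frac{\alpha_0-\alpha}{\sqrt{1+\alpha^2}}\le\frac{(\alpha_0-\alpha)\sqrt{1+\alpha_0^2}}{1+\alpha^2},$$

where the second inequality holds for either sign of $\alpha_0-\alpha$. Setting $\alpha=1/s_\pm$ and $\alpha_0=1/s_0$ and using (12), we find

$$\frac{s_0^2\,[L(s_\pm)-L(s_0)]}{\sqrt{1+s_0^2}}\le\frac{s_\pm(s_\pm-s_0)}{1+s_\pm^2}=\pm\frac1{2y}\frac{d}{dt}\frac1{\sqrt{1+s_\pm^2}} .$$

This remains true where $b=0$ if the left-hand side is read as zero. The right-hand side is a total derivative and averages to zero. Since $b^2=y^2s_0^2$, we conclude that $\overline{b^2(\Omega-E)}\le0$. This proves (4), and with (5) it proves (ii) for the incompressible gas.

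### Finite compressibility

In the orthonormal pair $\zeta_0$, $\chi/|\chi|$, both $A$ and $B$ are represented by the real matrix

$$\begin{pmatrix}G+gf^2&gf\sigma\\ gf\sigma&g\sigma^2\end{pmatrix}.$$

For $G>F^2g$ its larger eigenvalue $b$ is simple and smooth. The corresponding eigenvector $e\propto\zeta_0+\sqrt g\,f\chi/(b-g\sigma^2)$ is also smooth, and makes an angle $\theta$ with $\zeta_0$ given by $\tan\theta=gf\sigma/(b-g\sigma^2)$. As $\zeta_0$ is constant and orthogonal to $\chi$, the quantity $ie^\dagger\dot e$ equals $\sin^2\theta$ times the expression (5), and vanishes where $\sigma=0$. It is thus at least $g\sin^2\theta$.

If (i) failed, criterion (4) with $E=0$ would force $f\sigma=0$ on the support of the invariant measure. There $A$, $B$ and $R$ would be block diagonal, and the block orthogonal to $\zeta_0$ would be that of the incompressible gas. This block would be analytic across $\epsilon>0$. The previous subsection would then give $\epsilon_*\le0$, contradicting (3). This proves (i).

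To complete (ii), we show that the block $R_\perp$ orthogonal to $\zeta_0$ converges to the incompressible $R$ as $G\to\infty$. Fix $y>0$ and a state $U$, taken to occur at time zero. Solve (9) for $t\le0$ with a fixed $v(0)\perp\zeta_0$ and $w=Rv$. By (10) the solution is bounded in $L^2(-\infty,0)$, uniformly in $G$. Its components $v_0$, $w_0$ along $\zeta_0$ obey

$$i(\dot v_0-\dot w_0)=(z+2G)(v_0+w_0)+2\sqrt g\,f\,(\eta^\dagger v+\eta^Tw).$$

Dividing by $G$ shows that $v_0+w_0\to0$ weakly.

The other components obey the incompressible equations with a source proportional to $v_0+w_0$, and they are bounded in $H^1$. Any weak limit is therefore a square-integrable incompressible solution with the given $v(0)$. By (10) there is only one such solution, so $R_\perp$ converges as claimed. The lower half-plane is treated in the same way.

Suppose now that the gas failed to be unstable above $E$ for a sequence $G\to\infty$. Vitali's theorem would make the incompressible $R$ analytic across $\epsilon>E$, and hence $E\ge\epsilon_*$. This proves (ii).

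### Spin-1 growth rate

For $F=1$ there is one symmetric incompressible mode. By (5), $\chi$ is a real multiple of a unit vector $e\propto e^{-igt}$. Writing $v=(X+iP)e$ and $\delta=g-\epsilon$, equation (2) becomes

$$\ddot X=V(t)X,\qquad V=\delta(2b-\delta),\qquad b=g(1-f^2).$$

The uniform motion obeys $\dot f^2=(1-f^2)[q^2-g^2(1-f^2)]$ and is given by elliptic functions [13]. For $|q|\le g$ it is $f=\mathrm{dn}(gt,r)$, and otherwise $f=\mathrm{cn}(qt,r)$.

For $r<1$, $f^2$ is even and decreases during its first half period. The integral of $g(f^2-\min f^2)$ over that interval is at most $r$. This follows from $\mathrm{cn}\le\mathrm{dn}$ and the fact that $\mathrm{cn}\,\mathrm{dn}$ is the derivative of $\mathrm{sn}$. Hence $V-\overline V$ has a primitive $W$ of zero mean with $|W|\le2r\delta$ for $\delta>0$. For $r=1$ the same holds with $W=2\delta(1-\tanh gt)$.

The function $Y=\dot X/X-W$ obeys $\dot Y=\overline V-(W+Y)^2$. If $2r\delta\le\overline V^{1/2}$, it cannot leave the interval $|Y-\overline V^{1/2}|\le2r\delta$. Therefore

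$$\Gamma\ge\sqrt{\delta(2\overline b-\delta)}-2r\delta .$$

The choice $\delta=\overline b\,(1-2r/\sqrt{1+4r^2})$ satisfies this condition, corresponds to $\epsilon>0$, and gives the lower bound in (6). The upper bound follows from $\frac{d}{dt}\ln|v|\le b$.

### Spin-2 Zeeman regime

Here we use first-order averaging, which becomes exact as $q/g\to-\infty$ at fixed $gt$. In the symmetric basis $|m_F|=0,1,2$ we have $\zeta_0=(\sqrt3,2,1)/\sqrt8$. The non-zero elements of the symmetric matrix $F_x$ are $(F_x)_{01}=\sqrt3$ and $(F_x)_{12}=1$.

In place of $U$ we use the frame $\exp(i\varphi F_z^2-3igt/2)$, with $\varphi=\nu t$ and $\nu=|q|+g/4$. A spinor equal to $\zeta_0$ in this frame has $f=(3\cos\varphi+\cos3\varphi)/2$. The remaining Hamiltonian then averages to

$$H'=\frac g4\begin{pmatrix}-6&3\sqrt3&0\\3\sqrt3&-5&1\\0&1&-2\end{pmatrix}.$$

Since $H'\zeta_0=0$, this is the self-consistent solution.

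In the basis $(1,0,-\sqrt3)/2$, $(\sqrt3,-2,1)/\sqrt8$ of the space orthogonal to $\zeta_0$,

$$\chi=\frac{\sqrt g}{4}\begin{pmatrix}\sqrt6\,(e^{i\varphi}-e^{-3i\varphi})\\3e^{i\varphi}-3e^{-i\varphi}+e^{-3i\varphi}-e^{3i\varphi}\end{pmatrix}.$$

Let $B_j$ be the coefficient of $e^{-2ij\varphi}$ in $\chi\chi^T$. Then

$$B_0=-\frac g8\begin{pmatrix}0&\sqrt6\\\sqrt6&10\end{pmatrix},\qquad B_1=\frac g{16}\begin{pmatrix}-12&-2\sqrt6\\-2\sqrt6&15\end{pmatrix},$$

and $H'+\overline{\chi\chi^\dagger}=B_0$ on this space. For $\epsilon=j\nu+\delta$ with $\delta=O(g)$, the amplitude $\tilde v=e^{ij\varphi}v$ obeys the averaged equation $i\dot{\tilde v}=(\delta+B_0)\tilde v+B_j\tilde v^*$. The squared frequencies are the eigenvalues of

$$(\delta+B_0-B_j)(\delta+B_0+B_j).$$

For $j=0$ this gives $\omega^2=\epsilon\,[\epsilon-(5\pm\sqrt{31})g/4]$, and hence (7). For $j=1$ and $\delta=3g/2$, the product has trace $223g^2/256$ and determinant $-3267g^4/4096$. Its negative eigenvalue gives $\Gamma^2=(\sqrt{258817}-223)\,g^2/512\approx0.558\,g^2$, which is (8).
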